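\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\overline{\mathcal{T}}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Short proofs of the projection theorems for\\ self-similar sets with dense rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

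\begin{abstract}
Let $K\subseteq\R^d$ be a self-similar set of Hausdorff dimension $t$ whose transformation group has a dense orbit on the Grassmannian of $l$-planes. Farkas proved, with no separation condition, that a $C^1$ map of rank $l$ into $\R^l$ sends $K$ to a set of dimension $\min\{t,l\}$ and of zero $\HH^t$-measure. We give a short, self-contained proof. The dimension statement, which Farkas deduced from a theorem of Hochman and Shmerkin, comes from one inequality for finite covers together with Jensen's inequality. It needs no entropy, no ergodic theorem and no passage to a subsystem. The measure statement comes from expressing the Hausdorff measure of a linear image of $K$ as an infimum over subsets of $K$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

By the theorem of Marstrand \cite{Marstrand} and Mattila \cite{Mattila75}, almost every orthogonal projection of a Borel set $K\subseteq\R^d$ onto an $l$-plane has dimension $\min\{\dim_HK,l\}$. When $K$ is self-similar and its defining maps rotate enough, there are no exceptional planes. Peres and Shmerkin \cite{PS} proved this for $d=2$. Hochman and Shmerkin \cite{HS} proved it in all dimensions, and for $C^1$ maps, under the strong separation condition. Farkas \cite{Farkas} removed that condition by approximating $K$ from inside with separated self-similar sets whose transformation groups are dense in the original one. A survey of the subject is given in \cite{Falconer70}.

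Farkas also proved that these images have zero measure in the dimension of $K$. This extended a planar theorem of Ero\u{g}lu \cite{Eroglu}. His proof exhausts $K$ by disjoint cylinders with nearly prescribed orthogonal parts, and uses such exhaustions to establish in turn a semicontinuity property, an invariance property and the collapse of the measure.

Several other proofs of the dimension statement are known. Falconer and Jin \cite{FJ}, and in a simplified form Algom and Shmerkin \cite{AS}, combine the local entropy averages of \cite{HS} with the ergodic theorem for a compact group extension. For linear projections in the plane there is a shorter argument, based on \cite{NPS} and outlined in \cite[Section 4]{Shmerkin}. It passes to a subsystem whose maps share one linear part, which uses commutativity, and then applies Furman's theorem on subadditive cocycles. These methods also give theorems about self-similar measures, which we do not consider.

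Here we prove both statements directly, in the generality of \cite{Farkas}. Apart from basic measure theory, we quote only four textbook facts: Frostman's lemma, an elementary integral over the Grassmannian, Vitali's covering theorem, and the dimension formula for strongly separated self-similar sets. No result of \cite{Farkas} or \cite{HS} is used.

\subsection{Definitions and notation}

Throughout, $S_i(x)=r_iT_i(x)+v_i$, $i=1,\ldots,m$, are similarities of $\R^d$ with $0<r_i<1$ and $T_i$ orthogonal, and $K=\bigcup_iS_i(K)$ is their attractor. We write $t=\dim_HK$ and $r_{\min}=\min_ir_i$. As in \cite{Farkas}, $K$ is assumed to have more than one point. All our statements are unaffected by scaling, so we take
\[
\diam K=1.
\]
For a word $\ii=i_1\ldots i_k$, the map $S_\ii=S_{i_1}\circ\cdots\circ S_{i_k}$ has ratio $r_\ii$ and orthogonal part $T_\ii$. The set $K_\ii=S_\ii(K)$ is a \emph{cylinder}. Concatenation is written $\ii\jj$.

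The \emph{transformation group} $\T$ is the group generated by the $T_i$. Its closure $\G$ is compact, and $dO$ denotes integration with respect to the Haar probability measure of $\G$, which is both left and right invariant. We write $G_{d,l}$ for the Grassmannian of $l$-dimensional subspaces and $\Pi_M$ for the orthogonal projection onto $M$. Hausdorff measure and Hausdorff content are denoted by $\HH^t$ and $\HH^t_\infty$. The letter $g$ always stands for a $C^1$ map from an open neighbourhood of $K$ into some $\R^n$. Such a map is Lipschitz on $K$.

\subsection{Statement of results}

The main theorem consists of Theorems 1.5 and 1.6 of \cite{Farkas}.

\begin{thm}\label{thm:main}
Let $1\le l<d$, and suppose that $\{O(M):O\in\T\}$ is dense in $G_{d,l}$ for some $M\in G_{d,l}$.

(i) If $\rank g'(x)\le l$ for every $x\in K$, then $\HH^t(g(K))=0$.

(ii) If $\rank g'(x_0)\ge l$ for some $x_0\in K$, then $\dim_Hg(K)\ge\min\{t,l\}$. Equality holds if $n=l$ or $t\le l$.
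\end{thm}

Orbits of a compact group are closed, so the hypothesis says that $\G$ acts transitively on $G_{d,l}$. Since $n$ is arbitrary, part (ii) also contains the lower bound in \cite[Corollary 1.7]{Farkas}.

For part (ii) we measure, as a function $\varphi(O)$ on $\G$, how cheaply one can cover the image of $K$ under a map close to $g'(x_0)O$. If the dimension drops, then $\varphi$ is small everywhere. We show that the mean of $\log\varphi$ must then exceed itself. Averaging an energy over all directions is the method of Kaufman \cite{Kaufman} and Mattila \cite{Mattila75}. Accepting a bounded loss at each step, and making the steps long enough to absorb it, is an idea from \cite{PS,HS,NPS}. The Hausdorff content of projections is compared with its image under a transfer operator in \cite[Section 7]{BKY}, in a self-affine setting. The new ingredient here is inequality (\ref{eq:key}), which removes the need to follow orbits through many scales.

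Part (i) rests on the following quantity. Suppose $\HH^t(K)>0$, and let $\mathcal A$ be the family of compact sets $A\subseteq K$ with $\HH^t(A)>0$. For a linear map $L:\R^d\to\R^n$ put
\begin{equation}\label{eq:kappa}
\kappa(L)=\inf_{A\in\mathcal A}\frac{(\diam L(A))^t}{\HH^t(A)}<\infty.
\end{equation}
The tools for part (i) also give the next theorem, in which $\T$ is arbitrary.

\begin{thm}\label{thm:formula}
Suppose $\HH^t(K)>0$. For every linear map $L$, every $O\in\G$ and every $E\subseteq K$,
\[
\HH^t(LO(E))=\HH^t_\infty(LO(E))=\kappa(L)\,\HH^t(E).
\]
\end{thm}

Taking $E=K$ shows that $\kappa(L)=\HH^t(L(K))/\HH^t(K)$, so this contains \cite[Theorem 1.3]{Farkas}. It also contains \cite[Proposition 1.11]{Farkas}, because an infimum of continuous functions of $L$ is upper semicontinuous. For $L=Id$, under the open set condition, it is the known description of Hausdorff measure by maximal densities \cite{AyerStrichartz,Olsen}. We recover \cite[Corollary 1.4]{Farkas} as well.

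\begin{cor}\label{cor:disjoint}
If $A,B\subseteq K$, the set $A$ is $\HH^t$-measurable and $\HH^t(A\cap B)=0$, then $\HH^t(L(A)\cap L(B))=0$ for every linear map $L$.
\end{cor}

Two ideas in the proof of part (i) are taken from earlier work. One is to use Vitali's theorem in place of a separation condition, as in \cite{Farkas}. The other is to stack two cylinders above each other, as in \cite{Eroglu,Farkas}. The gain from (\ref{eq:kappa}) is that a single test set bounds $\kappa$ from above. Hence the stacking is done only once, and no exhaustion with prescribed orthogonal parts is needed. We do not revisit the results of \cite{Farkas} on finite groups or on approximation by subsystems.

\section{Preliminaries}

\subsection{Orthogonal transformations}

\begin{lem}\label{lem:steer}
For every word $\ii$, the set $\{T_{\ii\jj}:\jj\text{ a word}\}$ is dense in $\G$.
\end{lem}

\begin{proof}
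The closure $H$ of $\{T_\jj:\jj\text{ a word}\}$ is a compact semigroup. Given $T\in H$, choose a convergent sequence of powers $T^{n_k}$ with $n_{k+1}-n_k\ge2$. Then $T^{n_{k+1}-n_k-1}\to T^{-1}$. So $H$ is a group, and $T_\ii H=H=\G$.
\end{proof}

Let $\gamma_{d,l}$ be the orthogonally invariant probability measure on $G_{d,l}$. For $0<s<l$ we have the standard estimate \cite[Corollary 3.12]{MattilaBook}
\begin{equation}\label{eq:grass}
\int\|\Pi_Mv\|^{-s}\,d\gamma_{d,l}(M)\le C_{d,l,s}\|v\|^{-s}\qquad(v\ne0).
\end{equation}

\begin{lem}\label{lem:average}
Suppose that $\G$ is transitive on $G_{d,l}$, that $\rank L\ge l$ and that $0<s<l$. Then there is $C<\infty$ such that $\int\|LOv\|^{-s}\,dO\le C\|v\|^{-s}$ for all $v\neq0$.
\end{lem}

\begin{proof}
Choose $M\in G_{d,l}$ inside $(\Ker L)^\perp$. For some $c>0$ we have $\|LOv\|\ge c\|\Pi_MOv\|=c\|\Pi_{O^{-1}M}v\|$ for all $O$ and $v$. By transitivity and the invariance of Haar measure, $\int\|\Pi_{O^{-1}M}v\|^{-s}\,dO$ has the same value for every $M\in G_{d,l}$. It therefore equals its $\gamma_{d,l}$-average over $M$, which by Fubini's theorem is the left side of (\ref{eq:grass}).
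\end{proof}

\subsection{Magnifications}

For $h:K\to\R^n$ let $\Lip(h)$ be its Lipschitz constant on $K$. The \emph{magnification} of $h$ at a word $\ii$ is
\[
h_\ii=r_\ii^{-1}\,h\circ S_\ii:K\to\R^n.
\]
Note that $(h_\ii)_\jj=h_{\ii\jj}$. The magnification of a linear map $L$ is $LT_\ii$ plus a constant. Hence
\begin{equation}\label{eq:mag}
\Lip(h_\ii-LT_\ii)=\Lip\big((h-L)|_{K_\ii}\big)\le\Lip(h-L).
\end{equation}

\begin{lem}\label{lem:C1}
For every $\varepsilon>0$ there is $\eta>0$ such that $\Lip(g_\ii-g'(x)T_\ii)<\varepsilon$ whenever $r_\ii<\eta$ and $x\in K_\ii$.
\end{lem}

\begin{proof}
Choose $\eta$ so that, for every $x\in K$, the map $g$ is defined on the ball $B(x,\eta)$ and $\|g'-g'(x)\|\le\varepsilon/2$ there. Then $g-g'(x)$ is $\varepsilon/2$-Lipschitz on this ball, which contains $K_\ii$. Apply the equality in (\ref{eq:mag}).
\end{proof}

\subsection{Frostman's lemma and Vitali's theorem}

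We use these in the following forms; see \cite[Chapter 8]{MattilaBook} and \cite[Theorem 1.10]{FalconerBook}.

\begin{prop}\label{prop:frostman}
If $F\subseteq\R^d$ is compact and $0<s<\dim_HF$, then $F$ carries a Borel probability measure $\nu$ with $\iint\|x-y\|^{-s}\,d\nu(x)\,d\nu(y)<\infty$.
\end{prop}

\begin{prop}\label{prop:vitali}
Let $F\subseteq\R^d$ be a Borel set. Let $\mathcal V$ be a family of closed sets such that each point of $F$ lies in members of $\mathcal V$ of arbitrarily small positive diameter. Then there is a finite or infinite sequence of disjoint sets $V_k\in\mathcal V$ such that either $\sum_k(\diam V_k)^t=\infty$ or $\HH^t(F\setminus\bigcup_kV_k)=0$.
\end{prop}

\subsection{Self-similar sets}

Given $0<\rho<1$, only finitely many words satisfy $r_{\min}\rho<r_\ii\le\rho$, and their cylinders cover $K$. Order these words, and let $\ii(x)$ be the first one whose cylinder contains $x$. Then $x\mapsto\ii(x)$ is a Borel function on $K$ with finitely many values, and
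\begin{equation}\label{eq:select}
x\in K_{\ii(x)},\qquad r_{\min}\rho<r_{\ii(x)}\le\rho.
\end{equation}
The finiteness assertion below is due to Falconer \cite{Falconer89}. We recall the proof.

\begin{lem}\label{lem:finite}
We have $t>0$ and $\HH^t(K)<\infty$.
\end{lem}

\begin{proof}
Take a maximal set of points $x_1,\ldots,x_N\in K$ with mutual distances greater than $2\rho$. The cylinders $K_{\ii(x_k)}$ are disjoint. So the maps $S_{\ii(x_k)}$ generate a strongly separated self-similar subset of $K$, whose dimension $t'\le t$ satisfies $\sum_kr_{\ii(x_k)}^{t'}=1$ \cite{Hutchinson}. Thus $N(r_{\min}\rho)^t\le1$. For small $\rho$ we have $N\ge2$, so $t>0$. By maximality $K$ is covered by $N$ balls of diameter $4\rho$, and letting $\rho\to0$ gives $\HH^t(K)\le(4/r_{\min})^t$.
\end{proof}

\section{Hausdorff measure of linear images}

In this section we assume $\HH^t(K)>0$ and prove Theorem \ref{thm:formula} and Corollary \ref{cor:disjoint}.

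\begin{lem}\label{lem:invariant}
For every linear map $L$ and every $O\in\G$ we have $\kappa(LO)=\kappa(L)$.
\end{lem}

\begin{proof}
Let $A\in\mathcal A$. Using $S_\ii(A)$ as a test set in (\ref{eq:kappa}) and cancelling $r_\ii^t$, we get $\kappa(L)\le(\diam LT_\ii(A))^t/\HH^t(A)$. Let $T_\ii\to O$, as Lemma \ref{lem:steer} allows, and then take the infimum over $A$. This gives $\kappa(L)\le\kappa(LO)$. The same inequality for $LO$ and $O^{-1}$ gives the converse.
\end{proof}

\begin{lem}\label{lem:cover}
If $\kappa(g'(x))<c$ for every $x\in K$, then $\HH^t(g(E))\le c\,\HH^t(E)$ for every $E\subseteq K$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:invariant}, $\kappa<c$ on the compact set $\mathcal L=\{g'(x)O:x\in K,\ O\in\G\}$. For fixed $A$, the quantity $\diam L(A)$ is continuous in $L$. By compactness there are a finite family $\mathcal A_0\subseteq\mathcal A$ and $\varepsilon>0$ such that each $L\in\mathcal L$ satisfies
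\[
(\diam L(A)+\varepsilon)^t<c\,\HH^t(A)\qquad\text{for some }A\in\mathcal A_0.
\]
Let $a=\min_{A\in\mathcal A_0}\HH^t(A)>0$, and take $\eta$ from Lemma \ref{lem:C1}. Given a word with $r_\ii<\eta$, pick $x\in K_\ii$ and let $A\in\mathcal A_0$ correspond to $L=g'(x)T_\ii$. Then $\diam g_\ii(A)\le\diam L(A)+\varepsilon$, so the compact set $B_\ii=S_\ii(A)\subseteq K_\ii$ satisfies
\begin{equation}\label{eq:B}
(\diam g(B_\ii))^t<c\,\HH^t(B_\ii),\qquad\HH^t(B_\ii)\ge a\,r_\ii^t.
\end{equation}

Let $W\supseteq E$ be open and let $0<\delta<\eta$. Apply Proposition \ref{prop:vitali} to $K\cap W$ and the sets $B_\ii\cup\{x\}$, where $x\in K_\ii\subseteq W$ and $r_\ii<\delta$. We obtain disjoint sets $B_{\ii_k}\cup\{x_k\}$. The sum of the $t$-th powers of their diameters is at most $\sum_kr_{\ii_k}^t\le\HH^t(K)/a<\infty$. Since $t>0$, the points $x_k$ form a null set, so the sets $B_{\ii_k}$ cover $\HH^t$-almost all of $K\cap W$.

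As $g$ is Lipschitz on $K$, the sets $g(B_{\ii_k})$ cover $\HH^t$-almost all of $g(E)$. They have diameter at most $\delta\Lip(g)$, and by (\ref{eq:B}),
\[
\sum_k(\diam g(B_{\ii_k}))^t\le c\sum_k\HH^t(B_{\ii_k})\le c\,\HH^t(K\cap W).
\]
Letting $\delta\to0$ gives $\HH^t(g(E))\le c\,\HH^t(K\cap W)$. The restriction of $\HH^t$ to $K$ is finite and Borel regular, so the infimum of $\HH^t(K\cap W)$ over $W$ is $\HH^t(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:invariant} we may take $O=Id$. If closed sets $U_j$ cover $L(E)$, then the compact sets $K\cap L^{-1}(U_j)$ cover $E$. So by (\ref{eq:kappa}),
\[
\kappa(L)\HH^t(E)\le\sum_j\kappa(L)\HH^t\big(K\cap L^{-1}(U_j)\big)\le\sum_j(\diam U_j)^t.
\]
Thus $\kappa(L)\HH^t(E)\le\HH^t_\infty(L(E))\le\HH^t(L(E))$. Lemma \ref{lem:cover}, with $g=L$ and $c\downarrow\kappa(L)$, gives $\HH^t(L(E))\le\kappa(L)\HH^t(E)$.
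\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disjoint}]
The case $\HH^t(K)=0$ is trivial. Otherwise, each of $A$ and $K\setminus A$ is the union of a $\sigma$-compact set and a null set, so $L(A)$ and $L(K\setminus A)$ are measurable. By Theorem \ref{thm:formula} their measures add up to the finite measure of their union $L(K)$. Hence their intersection is null. Up to a null set, $L(B)$ is contained in $L(K\setminus A)$.
\end{proof}

\section{Dense orbits and Hausdorff measure}

We now prove part (i) of Theorem \ref{thm:main}. The choice of words in the next proof is that of \cite[Section 6]{Farkas}.

\begin{prop}\label{prop:zero}
Suppose $\HH^t(K)>0$. Let $L$ be a linear map such that for every $v\in\R^d$ there is $O\in\G$ with $LOv=0$. Then $\kappa(L)=0$.
\end{prop}

\begin{proof}
Since $K$ has two points, it has two disjoint cylinders. Extending their words by Lemma \ref{lem:steer}, we find $\ii_k,\jj_k$ with $K_{\ii_k}\cap K_{\jj_k}=\emptyset$ and $T_{\ii_k},T_{\jj_k}\to Id$. The words $\wa_k=\ii_k\jj_k$ and $\wb_k=\jj_k\ii_k$ have disjoint cylinders and a common ratio $\lambda_k$, and $T_{\wa_k},T_{\wb_k}\to Id$. Choose $O_k\in\G$ with
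\[
LO_k\big(S_{\wa_k}(0)-S_{\wb_k}(0)\big)=0.
\]
After passing to a subsequence, $O_k\to O\in\G$.

Let $A\in\mathcal A$ and put $A_k=S_{\wa_k}(A)\cup S_{\wb_k}(A)$. Then $\HH^t(A_k)=2\lambda_k^t\HH^t(A)$. By the choice of $O_k$, the set $LO_k(A_k)$ is a translate of $\lambda_k\big(LO_kT_{\wa_k}(A)\cup LO_kT_{\wb_k}(A)\big)$. Therefore, by Lemma \ref{lem:invariant},
\[
\kappa(L)=\kappa(LO_k)\le\frac{\big(\diam(LO_kT_{\wa_k}(A)\cup LO_kT_{\wb_k}(A))\big)^t}{2\HH^t(A)}\longrightarrow\frac{(\diam LO(A))^t}{2\HH^t(A)}.
\]
The infimum over $A$ gives $\kappa(L)\le\kappa(LO)/2=\kappa(L)/2$. As $\kappa(L)$ is finite, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Since $g$ is Lipschitz on $K$, we may assume $\HH^t(K)>0$. Let $x\in K$, $L=g'(x)$ and $v\in\R^d$. As $\rank L\le l<d$, there are $M,N\in G_{d,l}$ with $v\perp M$ and $(\Ker L)^\perp\subseteq N$. Choose $O\in\G$ with $O(M)=N$. Then $Ov\perp N$, so $LOv=0$. By Proposition \ref{prop:zero}, $\kappa(g'(x))=0$ for all $x\in K$. Now apply Lemma \ref{lem:cover} with $E=K$ and let $c\to0$.
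\end{proof}

\section{Dense orbits and Hausdorff dimension}

This section is independent of the previous two. The proof has three steps. We first show that a drop in dimension gives cheap covers for all orientations. We then compare the cost of a cover with the costs of its magnifications, and finally we average over the group.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The bound $\dim_Hg(K)\le\min\{t,n\}$ is clear, so only the lower bound needs proof. Let $L=g'(x_0)$, and multiply $g$ by a constant so that $\|L\|=1$. Fix $0<\sigma<s<\min\{t,l\}$. It suffices to derive a contradiction from the assumption
\[
\HH^\sigma(g(K))=0.
\]

Take a probability measure $\nu$ on $K$ of finite $s$-energy (Proposition \ref{prop:frostman}), and put
\[
p(O,x)=\int\|LO(x-y)\|^{-s}\,d\nu(y)\qquad(O\in\G,\ x\in K).
\]
We have $p\ge1$ because $\|L\|=\diam K=1$. By Lemma \ref{lem:average} and Fubini's theorem, $\iint p\,d\nu\,dO<\infty$. So $\log p$ is integrable. Since $\sigma<s$, we can fix $0<\rho<1$ so small that the number $b=(r_{\min}\rho)^\sigma/(4\rho)^s$ satisfies
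\begin{equation}\label{eq:rho}
\log b>\iint\log p(O,x)\,d\nu(x)\,dO.
\end{equation}
Let $\ii(x)$ be as in (\ref{eq:select}) for this $\rho$.

\medskip
\noindent\emph{Step 1: cheap covers.} Call a finite family $\mathcal U$ of bounded subsets of $\R^n$ \emph{admissible for $O\in\G$} if it covers $h(K)$ for some $h:K\to\R^n$ with $\Lip(h-LO)<\rho$. For $\delta>0$ give a set $U$ the cost $c_\delta(U)=(\diam U)^\sigma+\delta$, and let
\[
\varphi_\delta(O)=\inf\Big\{\sum_{U\in\mathcal U}c_\delta(U):\mathcal U\text{ is admissible for }O\Big\}\ge\delta.
\]
A family that is admissible for $O$ remains so in a neighbourhood of $O$. Hence $\varphi_\delta$ is upper semicontinuous, and in particular Borel.

By Lemma \ref{lem:C1} there is a word $\ii$ with $\Lip(g_\ii-LT_\ii)<\rho/2$. Given $O\in\G$, Lemma \ref{lem:steer} provides $\jj$ with $\|T_{\ii\jj}-O\|<\rho/2$. Then $\Lip(g_{\ii\jj}-LO)<\rho$ by (\ref{eq:mag}). The set $g_{\ii\jj}(K)$ is compact and $\HH^\sigma$-null, so it has a finite cover with $\sum(\diam U)^\sigma<\rho^\sigma$. Thus $\varphi_\delta(O)<\rho^\sigma$ for small $\delta$.

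The open sets $\{\varphi_\delta<\rho^\sigma\}$ therefore increase to $\G$ as $\delta\downarrow0$. By compactness we can fix $\delta$ so that $\varphi=\varphi_\delta$ satisfies
\begin{equation}\label{eq:bounded}
\delta\le\varphi(O)<\rho^\sigma\qquad\text{for all }O\in\G.
\end{equation}

\medskip
\noindent\emph{Step 2: magnifying a cover.} We claim that for every $O\in\G$,
\begin{equation}\label{eq:key}
\varphi(O)\ge b\int\frac{\varphi(OT_{\ii(x)})}{p(O,x)}\,d\nu(x),
\end{equation}
where $1/\infty=0$. Let $\mathcal U$ be admissible for $O$, with associated map $h$. By (\ref{eq:bounded}) we need only consider families of total cost less than $\rho^\sigma$, so every $U\in\mathcal U$ has diameter less than $\rho$. Define the Borel sets
\[
A_U=\{x\in K:h(K_{\ii(x)})\cap U\ne\emptyset\}.
\]

Suppose $x,y\in A_U$. There are $x'\in K_{\ii(x)}$ and $y'\in K_{\ii(y)}$ with $h(x'),h(y')\in U$. Then
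\[
\|LO(x'-y')\|\le\|h(x')-h(y')\|+\rho\|x'-y'\|\le2\rho.
\]
Since $\|x-x'\|\le\rho$ and $\|y-y'\|\le\rho$, it follows that $\|LO(x-y)\|\le4\rho$. By the definition of $p$, this gives $\nu(A_U)\le(4\rho)^sp(O,x)$ for every $x\in A_U$. Consequently
\begin{equation}\label{eq:weight}
\int_{A_U}\frac{d\nu(x)}{(4\rho)^s\,p(O,x)}\le1.
\end{equation}

Next fix $x\in K$. The sets $r_{\ii(x)}^{-1}U$ for which $x\in A_U$ cover $h_{\ii(x)}(K)$. By (\ref{eq:mag}) they form an admissible family for $OT_{\ii(x)}$. Enlarging a set by a factor $1/r\ge1$ multiplies its cost by at most $r^{-\sigma}$. Hence, by (\ref{eq:select}),
\[
(r_{\min}\rho)^\sigma\,\varphi(OT_{\ii(x)})\le\sum_{U\in\mathcal U}\mathbf 1_{A_U}(x)\,c_\delta(U).
\]
Divide by $(4\rho)^sp(O,x)$, integrate with respect to $\nu$, and use (\ref{eq:weight}). The result is
\[
b\int\frac{\varphi(OT_{\ii(x)})}{p(O,x)}\,d\nu(x)\le\sum_{U\in\mathcal U}c_\delta(U).
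\]
Taking the infimum over $\mathcal U$ proves (\ref{eq:key}).

\medskip
\noindent\emph{Step 3: averaging.} By (\ref{eq:bounded}), $\log\varphi$ is bounded. Applying Jensen's inequality to (\ref{eq:key}), we obtain for almost every $O$
\[
\log\varphi(O)\ge\log b+\int\log\varphi(OT_{\ii(x)})\,d\nu(x)-\int\log p(O,x)\,d\nu(x).
\]
Integrate over $\G$. The word $\ii(x)$ does not depend on $O$, so by right invariance $\int\log\varphi(OT_{\ii(x)})\,dO=\int\log\varphi(O)\,dO$ for each $x$. The two terms involving $\varphi$ cancel, leaving
\[
\log b\le\iint\log p(O,x)\,d\nu(x)\,dO.
\]
This contradicts (\ref{eq:rho}).
\end{proof}

\section{An example}

Transitivity entered the proof of Theorem \ref{thm:main}(i) only through the hypothesis of Proposition \ref{prop:zero}. That hypothesis can hold for much smaller groups.

\begin{example}
Suppose that $\G$ is connected and fixes no non-zero vector. Then $\HH^t(g(K))=0$ for every real-valued $C^1$ function $g$. Indeed, for any $v$ the vector $\int Ov\,dO$ is fixed by $\G$, so it is zero. For a linear functional $L$, the continuous function $O\mapsto LOv$ thus has mean zero on a connected space, and so it vanishes somewhere. If $\HH^t(K)>0$, Proposition \ref{prop:zero} and Lemma \ref{lem:cover} now apply, and otherwise there is nothing to prove. One such group is $SO(2)\times SO(2)$ acting on $\R^4$. It is two-dimensional, so it has no dense orbit on $G_{4,l}$ for any $1\le l\le3$.
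\end{example}

\end{document}
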